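\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ctr}{\mathfrak{Z}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
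\newtheorem{remark}[theorem]{Remark}

\title{$E_k$ DGAs with polynomial homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayındır proved that there is a unique DGA over $\Z$ with homology $\fp[x_{2p-2}]$ and non-formal $2p-2$ Postnikov section. We prove that this existence and uniqueness theorem holds for $E_k$ DGAs, for every $k\le\infty$. The unique example is $\tau_{\ge0}\Z_p^{t\Sigma_p}$.

For a generator of any positive degree, we also classify up to quasi-isomorphism all $E_2$ DGAs with homology $\fp[x]$ or $\fp[x]/(x^m)$. Each of them admits an $E_\infty$-structure. The non-formal ones are truncations of the Tate cohomology of finite flat group schemes attached to formal groups, and formality first fails in degree $2p^h-2$, where $h$ is the height. For polynomial homology, the $E_k$-structure is unique at height one, and we show that this can fail at height two.
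\end{abstract}

\maketitle

\section{Introduction}

The classification of differential graded algebras over $\Z$ (DGAs) with prescribed homology is delicate even for very small homology rings. Dugger and Shipley settled the case of an exterior algebra over $\fp$ on a class of positive degree \cite{DS}. Dwyer, Greenlees and Iyengar settled degree $-1$, and they reduced the lower degrees to the classification of DGAs with homology $\fp[x]$, $|x|>0$ \cite{DGI}. The first result on that problem is due to Bayındır. Here and below, $\fp[x]/(x^\infty)$ means $\fp[x]$.

\begin{theorem}[{\cite[1.8]{B}}]\label{thm old}
Let $|x|=2p-2$ and $2\le m\le\infty$. Up to quasi-isomorphism, exactly one DGA has homology $\fp[x]/(x^m)$ and a non-formal $2p-2$ Postnikov section.
\end{theorem}

Bayındır and Land extended the case $m=\infty$ to every positive even degree $2n$, and they denote the resulting DGA by $S^p_{2n}$ \cite[Theorem D]{BL}. By adjoining roots to these, they obtained infinitely many DGAs with homology $\fp[x_{2n}]$ \cite[Theorem C]{BL}.

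These results concern associative multiplications. In this work we consider $E_k$ DGAs, that is, $E_k$-algebras over $\Z$. An $E_2$ DGA with homology $\fp[x]$ is known to be formal as a ring spectrum \cite[1.3]{B}. This does not determine its quasi-isomorphism type. For $|x|\ge 2p-2$ it is no restriction at all, since every DGA with this homology is formal as a ring spectrum \cite[Theorem B]{BL}. Our first theorem gives the complete list.

\begin{definition}
Let $A$ be a DGA with homology $\fp[x]/(x^m)$, and let $h\ge1$. We say that $A$ has \textbf{height $h$} if $|x|$ is positive and even, and the Postnikov section $\tau_{\le j}A$ is formal exactly when $j<2p^h-2$.
\end{definition}

For every positive even divisor $d$ of $2p^h-2$ and every $c\in\fp^\times$, we construct an $E_\infty$ DGA $X(d,h,c)$ of height $h$ with homology $\fp[x_d]$. It is the connective Tate cohomology of a finite flat group scheme over $\Z_p$, built from the $p$-torsion of a Lubin--Tate group of height $h$; see Construction \ref{cons tate}.

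\begin{theorem}\label{thm list}
Let $A$ be a DGA with homology $\fp[x]/(x^m)$, where $2\le m\le\infty$ and $d=|x|>0$ is even if $p$ is odd. The following are equivalent.
\begin{enumerate}
\item $A$ is quasi-isomorphic to an $E_2$ DGA.
\item $A$ is quasi-isomorphic to an $E_\infty$ DGA.
\item $A$ is formal, or $A$ has height $h$ for some $h\ge1$.
\end{enumerate}
Height $h$ occurs if and only if $d$ is even and $e=(2p^h-2)/d$ is an integer less than $m$. In that case there are exactly $\gcd(e,p-1)$ quasi-isomorphism classes of height $h$, namely
\[\tau_{<md}X(d,h,c),\qquad c\in\fp^\times/(\fp^\times)^e.\]
\end{theorem}

\begin{example}
The DGA $S^p_{2n}$ admits an $E_2$-structure if and only if $n+1$ is a power of $p$, and then it admits an $E_\infty$-structure. At height one we have
\[X(2p-2,1,1)\simeq\tau_{\ge0}\Z_p^{t\Sigma_p}\qquad\text{and}\qquad X(2,1,1)\simeq\tau_{\ge0}\Z_p^{tC_p}.\]
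\end{example}

Thus the degree $2p-2$ of Theorem \ref{thm old} belongs to height one. At this height we obtain the classification up to $E_k$-equivalence.

\begin{theorem}\label{thm unique}
Let $1\le k\le\infty$. Up to equivalence of $E_k$ DGAs, $\tau_{\ge0}\Z_p^{t\Sigma_p}$ is the only $E_k$ DGA with homology $\fp[x_{2p-2}]$ whose $2p-2$ Postnikov section is non-formal as a DGA.

More generally, let $A$ be any DGA of height one with homology $\fp[x]$. Let $\cM_k(A)$ be the $\infty$-groupoid of $E_k$ DGAs whose underlying DGA is quasi-isomorphic to $A$. Then $\cM_2(A)$ is non-empty and connected, and the forgetful map $\cM_k(A)\to\cM_2(A)$ is an equivalence for all $2\le k\le\infty$.
\end{theorem}

It is natural to hope that every non-formal DGA in Theorem \ref{thm list} has a unique $E_k$-structure. This is false, both for truncated homology and for greater height. For the truncated DGAs of Theorem \ref{thm old}, we determine exactly when the $E_2$-structure is unique.

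\begin{theorem}\label{thm truncated}
Let $2\le m<\infty$. There is an $E_2$ DGA with homology $\fp[x_{2p-2}]/(x_{2p-2}^m)$ whose $2p-2$ Postnikov section is non-formal as a DGA. It is unique up to equivalence of $E_2$ DGAs if and only if $p+1$ does not divide $2(m-1)$.
\end{theorem}

\begin{theorem}\label{thm exotic}
Let $p$ be odd. Besides its $E_\infty$-structure, the DGA $X(2,2,1)$ has an $E_2$-structure that does not extend to an $E_3$-structure, and an $E_3$-structure that does not extend to an $E_4$-structure.
\end{theorem}

\begin{remark}
We do not classify the $E_k$-structures on the formal DGAs or on those of height at least two. In particular, we do not know whether the $E_\infty$-structure of $X(d,h,c)$ is unique for $h\ge2$.
\end{remark}

The proof of Theorem \ref{thm list} builds on two earlier ideas. One is the use of DGAs with odd cells to detect non-formal Postnikov sections, due to Bayındır and Land \cite{BL}. The other is Lazarev's description of two-cell algebras by power series \cite{Laz}. In Theorem \ref{thm unique}, the obstruction groups for single Postnikov stages do not vanish. We show that they do vanish for suitable blocks of consecutive stages. The passage from $E_2$ to $E_k$ then rests on an étaleness property of Tate cohomology, in the spirit of Mandell's work on cochain algebras \cite{Man}.

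\medskip
\textbf{Organization} Section \ref{sec list} proves Theorem \ref{thm list}. Section \ref{sec postnikov} studies the lifting of $E_2$-maps along Postnikov towers, and Section \ref{sec unique} deduces Theorems \ref{thm unique} and \ref{thm truncated}. Section \ref{sec exotic} proves Theorem \ref{thm exotic}. Section \ref{sec hh} contains a Hochschild homology calculation that is used in Sections \ref{sec postnikov} and \ref{sec unique}.

\medskip
\textbf{Notation} We identify DGAs with $E_1$-algebras over $\Z$ \cite{Sh}, and we write $\pi_*A$ for the homology of $A$. Maps and tensor products are derived, and are taken over $\Z$ unless indicated. We put $A/p=\fp\otimes A$. For an $E_\infty$ DGA $A$, the tensor of $A$ with the sphere $S^k$ in $E_\infty$ DGAs is written $A\otimes S^k$.

\section{Classification of $E_2$ DGAs up to quasi-isomorphism}\label{sec list}

We define an invariant of DGAs, find the values it can take on an $E_2$ DGA, and show that these values determine the DGA. We then realize all of them by $E_\infty$ DGAs.

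\subsection{An obstruction to formality}

Let $t_1,\dots,t_r$ be commuting variables of degree $-2$. We call the total exponent of a monomial $t^I$ its \emph{order} $|I|$. Let $w$ be a linear form in the $t_i$ with integer coefficients. For $1\le N\le\infty$, let $P_N(w)$ be the free graded ring on symbols $a_I$ of degree $2|I|-1$, for $1\le|I|<N$. Its differential is defined by
\[d\alpha+\alpha^2+w\equiv0\quad\text{modulo order }N,\qquad\text{where }\alpha=\sum a_It^I.\]
For a DGA $A$, let $\cT_N(w)$ be the set of homotopy classes of maps $P_N(w)\to A$.

For finite $N\ge2$, the part of order $N$ of $-\alpha^2$ is a cycle. Hence each $\gamma\in\cT_N(w)$ determines a form $o(\gamma)$ of order $N$ with coefficients in $\pi_{2N-2}A$. The DGA $P_{N+1}(w)$ is obtained from $P_N(w)$ by attaching cells along the coefficients of this cycle. So $\gamma$ extends to $\cT_{N+1}(w)$ if and only if $o(\gamma)=0$. For every $N\ge1$, the forms of order $N$ with coefficients in $\pi_{2N-1}A$ act transitively on the extensions of $\gamma$, by adding cycles to the images of the new generators.

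\begin{lemma}\label{lem resolution}
For a single variable $t$, we have $P_\infty(pt)\simeq\fp$.
\end{lemma}

\begin{proof}
Filter by giving $a_i$ weight $i$. The associated graded DGA is the cobar construction on the coalgebra dual to $\Z[t]$, whose homology is $\Lambda_\Z(a_1)$. The remaining differential is $da_1=-p$.
\end{proof}

\begin{definition}
Suppose that $\pi_*A$ is an $\fp$-algebra concentrated in even degrees. Then each $\cT_N(w)$ has at most one element, and $\cT_2(pt)$ is non-empty. Let $\nu(A)\le\infty$ be the supremum of the $N$ with $\cT_N(pt)\ne\emptyset$. If $\nu=\nu(A)$ is finite, define $0\ne o(A)\in\pi_{2\nu-2}A$ by $o(\gamma)=o(A)t^\nu$, where $\gamma$ is the element of $\cT_\nu(pt)$.
\end{definition}

A map between two such DGAs with the same finite $\nu$ preserves $o$.

\begin{proposition}\label{prop necessary}
Let $A$ be an $E_2$ DGA with homology $\fp[x]/(x^m)$, where $d=|x|>0$.
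\begin{enumerate}
\item If $d$ is even, then $\nu(A)$ is infinite or a power of $p$.
\item If $d$ is odd and $p=2$, then $A$ is formal as a DGA.
\end{enumerate}
\end{proposition}

\begin{proof}
The $E_2$-structure provides a map of DGAs $A\otimes A\to A$ whose restriction to each factor is homotopic to the identity. The formula $\alpha\mapsto\alpha\otimes1+1\otimes\alpha$ defines a map $P_N(w+w')\to P_N(w)\otimes P_N(w')$, because the two summands anticommute. Together these give an operation
\[\boxplus\colon\cT_N(w)\times\cT_N(w')\to\cT_N(w+w'),\qquad o(\gamma\boxplus\gamma')=o(\gamma)+o(\gamma').\]

Let $\gamma\in\cT_N(pt)$ with $o(\gamma)=zt^N$. By substitution we obtain two elements $\gamma(t_1+t_2)$ and $\gamma(t_1)\boxplus\gamma(t_2)$ of $\cT_N(pt_1+pt_2)$. If $o$ is constant on this set, then
\begin{equation}\label{eq additive}
z\,(t_1+t_2)^N=z\,(t_1^N+t_2^N).
\end{equation}
For $z\ne0$ this forces $N$ to be a power of $p$. When $d$ is even the set has only one element, which proves (1).

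Now let $p=2$ and let $d$ be odd. Let $\delta$ be a form of order $\ell$ with coefficients in $\pi_{2\ell-1}A$. Representing its coefficients by cycles gives an element of $\cT_{2\ell}(0)$, also written $\delta$, with $o(\delta)=\delta^2$. On $\cT_{\ell+1}(w)$, the operation $-\boxplus\delta$ is the action of $\delta$ described above.

We claim that $o$ is constant on $\cT_N(w)$ if $N$ is odd and $\pi_{2N-2}A\ne0$. Suppose that $\gamma,\gamma'\in\cT_N(w)$ agree in $\cT_\ell(w)$, where $\ell<N$, and differ by $\delta$ in $\cT_{\ell+1}(w)$.

If $2\ell>N$, we may replace $\gamma$ by $\gamma\boxplus\delta$. This increases $\ell$ and leaves $o(\gamma)$ unchanged. Repeating the step gives $o(\gamma)=o(\gamma')$. This case uses no assumption on $N$.

If $2\ell<N$, apply the previous case to the elements $\gamma\boxplus\delta$ and $\gamma'$ of $\cT_{2\ell}(w)$, which agree in $\cT_{\ell+1}(w)$. Since $\gamma$ and $\gamma'$ extend to $\cT_{2\ell+1}(w)$, we find $\delta^2=0$. The ring $\pi_*A$ is polynomial through degree $2N-2>4\ell-2$, so $\delta=0$ and we may again increase $\ell$. The claim follows.

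Suppose now that $\gamma\in\cT_N(2t)$ has $o(\gamma)=zt^N\ne0$. By the claim and \eqref{eq additive}, $N$ is even. The odd number $d$ divides $2N-2$, so $z$ is the square of $z'=x^{(N-1)/d}$. Then $\gamma\boxplus z't^{N/2}$ extends to $\cT_{N+1}(2t)$. Thus all the finite sets $\cT_N(2t)$ are non-empty, and so is their inverse limit. By Lemma \ref{lem resolution} there is a map of DGAs $\F_2\to A$.

Let $\Z[x]\to A$ be the map from the free DGA that represents $x$. The composite
\[\F_2\otimes\Z[x]\to A\otimes A\to A\]
identifies $A$ with $\tau_{<md}\F_2[x]$, which is formal.
\end{proof}

\subsection{Normal forms}

Let $d=|x|=2n>0$. For a series
\[W=pt+\sum_{j\ge1}c_jx^jt^{nj+1},\qquad c_j\in\Z,\]
let $M(W)$ be the free $\Z[x]$-algebra on $a_1,a_2,\dots$, with differential given by $d\alpha+\alpha^2+W=0$. This is a version of Lazarev's Moore algebra \cite{Laz}. We have $M(W)/x=P_\infty(pt)\simeq\fp$, so the long exact sequence for multiplication by $x$ gives $\pi_*M(W)=\fp[x]$.

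For any DGA $M$ with homology $\fp[x]$, the Künneth spectral sequence gives a fibre sequence of $\fp\otimes\fp$-modules
\begin{equation}\label{eq bimodule}
\Sigma^{d+1}\fp\to\fp\otimes_M\fp\to\fp.
\end{equation}

\begin{lemma}\label{lem normal}
Let $A$ be a DGA with homology $\fp[x]/(x^m)$. Then $A\simeq\tau_{<md}M(W)$ for some $W$. If $\nu(A)=\infty$, we may take $W=pt$. If $\nu=\nu(A)$ is finite, we may take
\[W=pt+cx^et^\nu+(\text{terms of higher order}),\]
where $p\nmid c$ and $o(A)=cx^e$ for a suitable generator $x$.
\end{lemma}

\begin{proof}
First assume that $A$ is a $\Z[x]$-DGA such that $\Z[x]\to\pi_*A$ is onto. Choose $\alpha_1\in A$ with $d\alpha_1=-p$. Given $\alpha_1,\dots,\alpha_{i-1}$, choose $w_i\in\Z[x]$ representing the class of the cycle $-\sum_l\alpha_l\alpha_{i-l}$, taking $w_i=0$ if this class is zero. Then choose $\alpha_i$ with $d\alpha_i+\sum_l\alpha_l\alpha_{i-l}+w_i=0$. For $W=pt+\sum_{i\ge2}w_it^i$, we obtain a map of $\Z[x]$-DGAs $M(W)\to A$ that is onto in homology. All the assertions follow in this case.

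It remains to construct such a $\Z[x]$-structure, which we do along the Postnikov tower. Suppose that $B=\tau_{<jd}A$ has one, where $1\le j<m$. For $j=1$ we use $\Z[x]\to\fp$. By the first paragraph, $B=\tau_{<jd}M$ as a $\Z[x]$-DGA for some $M=M(W)$. Let
\[\kappa,\varphi\in\Der^{jd+1}_\Z(B,\fp)\cong\HH_\Z^{jd+2}(B,\fp)\]
be the $k$-invariants of $\tau_{\le jd}A$ and $\tau_{\le jd}M$; see \cite[3.2, 4.2 and 4.3]{B}.

The groups $\HH^*_\Z(\fp,\fp)$ lie in even degrees \cite[3.15]{DS}. By \eqref{eq bimodule}, they therefore map onto the even part of $\HH^*_\Z(M,\fp)$. So there is a class $\kappa_0$, pulled back from $\fp$, such that $\kappa-\kappa_0$ vanishes on $M$. The map $M\to B$ then lifts to the extension classified by $\kappa-\kappa_0$. The lift factors through $\tau_{\le jd}M$, and naturality of $k$-invariants gives
\[\kappa=a\varphi+\kappa_0\qquad\text{for some }a\in\fp.\]
When $j=1$ we have $B=\fp$, and we choose $a=1$ and $\kappa_0=\kappa-\varphi$.

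The class $\varphi$ lifts to a $\Z[x]$-linear derivation because $M$ is a $\Z[x]$-DGA. The class $\kappa_0$ lifts by restriction of scalars along $\Z[x]\to\Z$. Hence $\tau_{\le jd}A\to B$ lifts to a map of $\Z[x]$-DGAs. For $j=1$, the image of $x$ in $\pi_d$ of the extension is additive in the derivation. It is a generator for $\varphi$ and zero for $\kappa_0$, so it is a generator for their sum. This completes the induction. For $m=\infty$ we pass to the limit.
\end{proof}

Since $M(pt)\simeq\fp[x]$, the lemma shows that $A$ is formal if and only if $\nu(A)=\infty$. Applying this to Postnikov sections gives
\begin{equation}\label{eq height}
\tau_{\le j}A\text{ is formal}\iff j<2\nu(A)-2.
\end{equation}
In particular, $A$ has height $h$ if and only if $\nu(A)=p^h$.

To simplify $W$ we use the endomorphisms of a matrix factorization; compare \cite{Dy}. Let $Q$ be an evenly graded commutative ring, and let $f_1,f_2$ be a regular sequence in $Q$ with $|f_1|+|f_2|=-2$. On the exterior algebra $\Lambda_Q(\xi)$, with $|\xi|=|f_1|+1$, consider the operator $D=f_1\partial_\xi+f_2\xi$. Its square $f_1f_2$ is central, so
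\[\Cl(Q;f_1,f_2)=\big(\End_Q(\Lambda_Q(\xi)),[D,-]\big)\]
is a DGA. In the basis $1,\xi,\partial_\xi,\xi\partial_\xi$ it is the Koszul complex of $f_1,f_2$. Its homology is therefore $Q/(f_1,f_2)$.

\begin{proposition}\label{prop tame}
Let $A$ be a non-formal DGA with homology $\fp[x]/(x^m)$, where $|x|=2n>0$, and write $o(A)=cx^e$. If $p\nmid e$, then $n$, $m$, $e$ and the class of $c$ in $\fp^\times/(\fp^\times)^e$ form a complete set of quasi-isomorphism invariants of $A$.
\end{proposition}

\begin{proof}
These data are invariants, since $x$ is unique up to a scalar. For the converse, take $W$ as in Lemma \ref{lem normal}. Let $Q$ be the graded ring of homogeneous series in $\Z_p[x][[t]]$. The DGA $\Cl(Q;t,W/t)$ has homology $\fp[x]$. For a new variable $s$ of degree $-2$, put
\[D_s=(t-s)\partial_\xi+\frac{W(t)-W(s)}{t-s}\,\xi.\]
Then $\alpha=D_s-D$ is a series in $s$ without constant term, and
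\[d\alpha+\alpha^2=D_s^2-D^2=-W(s).\]
It defines a map of $\Z[x]$-DGAs $M(W)\to\Cl(Q;t,W/t)$. This is a quasi-isomorphism, as it carries $x$ to $x$.

Write $W=pt+cx^et^\nu\theta$ with $\theta\in1+xt^n\Z_p[[xt^n]]$. Let $c'$ be any integer with the same class as $c$ in $\fp^\times/(\fp^\times)^e$. Since $p\nmid e$, Hensel's lemma gives a unit $\eta\in\Z_p[[xt^n]]$ with $c'\eta^e=c\theta$. The continuous automorphism of $Q$ given by $t\mapsto t$ and $x\mapsto\eta x$ carries $W'=pt+c'x^et^\nu$ to $W$. Hence $\Cl(Q;t,W'/t)\cong\Cl(Q;t,W/t)$, and $A\simeq\tau_{<md}M(W')$.
\end{proof}

\subsection{Tate cohomology of finite flat group schemes}

\begin{construction}\label{cons tate}
Let $q=p^h$ and $d=2n$ with $n\mid q-1$. Identify $c\in\fp^\times$ with its Teichmüller lift, and put
\[g(y)=(p/c)\,y+y^q.\]
By \cite{LT}, there is a unique formal group law over the Witt vectors of $\F_q$ that has $g$ as an endomorphism, and $y\mapsto\omega y$ is an automorphism of it whenever $\omega^{q-1}=1$. By uniqueness, the law has coefficients in $\Z_p$. So the kernel of $g$ is a finite flat commutative group scheme
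\[K=\Spec H,\qquad H=\Z_p[y]/(g),\]
and $H$ is a $\Z/n$-graded Hopf algebra with $y$ in weight $1$.

Graded $H$-modules are the representations of $\Gamma=K^\vee\rtimes\mu_n$, where $K^\vee$ is the Cartier dual. The derived endomorphisms of the trivial representation form an $E_\infty$ DGA $C^*(\Gamma,\Z_p)$. We show below that its homology is $\Z_p[u^n]/(pu^n)$ with $|u|=-2$. We define the $E_\infty$ DGA
\[X(d,h,c)=\tau_{\ge0}\big(C^*(\Gamma,\Z_p)[u^{-n}]\big).\]
\end{construction}

For $h=c=1$ the formal group is isomorphic to the multiplicative one, so $K^\vee=C_p$. For $n=p-1$, the group $\Gamma$ is then the normalizer of $C_p$ in $\Sigma_p$. This gives the two identifications stated in the introduction.

\begin{proposition}\label{prop tate}
The homology of $C^*(\Gamma,\Z_p)$ is $\Z_p[u^n]/(pu^n)$. The DGA $X(d,h,c)$ has homology $\fp[x]$ with $x=u^{-n}$. It has $\nu=q$ and $o=cx^e$, where $e=(q-1)/n$.
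\end{proposition}

\begin{proof}
Let $C=\Cl(\Z_p[y,u];\,y,\,ug(y)/y)$, with $|y|=0$. Its homology is $\Z_p[u]/(pu)$. Let $P$ be the free $H$-module on elements $b_i$ and $\xi b_i$ for $i\ge0$, with $|b_i|=2i$. The graded ring $C$ acts on $P$, with $ub_i=b_{i-1}$ and $ub_0=0$. The operator $D$ makes $P$ the periodic resolution
\[\cdots\xrightarrow{\ y\ }H\xrightarrow{\ g/y\ }H\xrightarrow{\ y\ }H\]
of $\Z_p$. We obtain a map of DGAs $C\to\End_H(P)$. The complex $\Hom_H(P,\Z_p)$ has differentials alternately $0$ and $p/c$, and the powers of $u$ generate its homology. So this map is a quasi-isomorphism.

Give $y$ and $\xi$ weight $1$, give $u$ weight $-1$, and give $b_i$ weight $i$, all modulo $n$. Then the DGA $C^*(\Gamma,\Z_p)$ is quasi-isomorphic to the weight zero part of $C$. This gives both homology rings. In $C[u^{-1}][[t]]$, put
\[D_t=(y-ct/u)\,\partial_\xi+u\,\frac{g(y)-g(ct/u)}{y-ct/u}\,\xi.\]
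The coefficients of $\alpha=D_t-D$ have weight zero and positive degree, so they lie in our model of $X(d,h,c)$. They satisfy
\[d\alpha+\alpha^2=-u\,g(ct/u)=-(pt+cx^et^q).\]
This gives the values of $\nu$ and $o$.
\end{proof}

\subsection{Proof of Theorem \ref{thm list}}

Clearly (2) implies (1). Proposition \ref{prop necessary} and \eqref{eq height} show that (1) implies (3). The formal DGA is graded commutative, so it is an $E_\infty$ DGA.

Suppose that $A$ has height $h$. Then $o(A)=cx^e\ne0$ with $ed=2p^h-2$. Hence $e<m$, and $e$ is prime to $p$ because it divides $p^h-1$. Propositions \ref{prop tame} and \ref{prop tate} give $A\simeq\tau_{<md}X(d,h,c)$, which is an $E_\infty$ DGA. So (3) implies (2). The same propositions show that for $e<m$ these truncations have height $h$, and that they are classified by the class of $c$ in $\fp^\times/(\fp^\times)^e$. This group has order $\gcd(e,p-1)$.\qed

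\section{Postnikov extensions of $E_2$ DGAs}\label{sec postnikov}

From now on let $X=X(2p-2,1,1)$ and $v=o(X)$, so that $\pi_*X=\fp[v]$. Let $\tau_0$ be a generator of $\pi_1(X/p)$. Our aim is to construct $E_2$-maps out of $X$.

We recall the deformation theory that we need. For an $E_\infty$ DGA $R$, the operadic $E_k$-modules over $R$ are the modules over $R\otimes S^{k-1}$. The $E_k$-cotangent complex $L_R$ lies in a cofibre sequence
\[R\otimes S^{k-1}\to R\to\Sigma^kL_R\]
of such modules; see \cite[2.26 and 3.16]{Fr} and \cite[7.3.5.1]{HA}. If $A$ is a connective $E_2$ DGA and $j\le j'<2j$, then $\tau_{\le j'}A\to\tau_{<j}A$ is a square-zero extension by its fibre $M$ \cite[7.4.1.26]{HA}.

Put $U=X\otimes S^1$, and let $I$ be the fibre of $U\to X$. It follows that the obstruction to lifting an $E_2$-map $X\to\tau_{<j}A$ to $\tau_{\le j'}A$ lies in the group $[I,\Sigma^2M]_U$ of homotopy classes of $U$-module maps.

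Lemma \ref{lem hh} below gives
\begin{equation}\label{eq U}
\pi_*U=\fp[v,\sigma]/(\sigma\rho),\qquad\rho=\sigma^{p-1}-\lambda v,\qquad\lambda\in\fp^\times.
\end{equation}
Here $|\sigma|=2$, and $\sigma$ reduces modulo $p$ to the image of $[S^1]\otimes\tau_0$ under the canonical map $C_*(S^1)\otimes X\to U$. The action of $U$ on a module $M$, restricted along this map, is the binary operation of the $E_2$-operad. Hence $\sigma$ acts on $\pi_*(M/p)$ as the Browder bracket $[\tau_0,-]$, up to sign.

\begin{lemma}\label{lem ext}
Let $j>0$ be even.
\begin{enumerate}
\item The group $[I,\Sigma^{j+2}\fp]_U$ is $\fp$ if $2p+2$ divides $j$, and is zero otherwise.
\item Suppose that $2p+2$ divides $j$. Let $M$ be a $U$-module with homology in even degrees between $j$ and $j+2p-2$. If $\rho$ acts injectively on $\pi_jM$, then $[I,\Sigma^2M]_U=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\pi_*I=(\sigma)\cong\Sigma^2\pi_*U/(\rho)$. This module has a resolution by free modules of rank one,
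\[\cdots\xrightarrow{\ \rho\ }F_2\xrightarrow{\ \sigma\ }F_1\xrightarrow{\ \rho\ }F_0.\]
Adding internal and homological degrees, the generator of $F_{2i}$ has total degree $(2p+2)i+2$. The generator of $F_{2i+1}$ has the odd total degree $(2p+2)(i+1)-1$.

Apply the Ext spectral sequence, which converges because the coefficients are bounded. No two of these total degrees are adjacent, and this gives (1). In (2), only $F_{2i}$ with $j=(2p+2)i$ can contribute to $[I,\Sigma^2M]_U$. Its contribution is a subquotient of the kernel of $\rho$ on $\pi_jM$.
\end{proof}

In the next two statements, $A$ is an $E_2$ DGA of height one with homology $\fp[x]/(x^m)$. We write $o(A)=cx^e$, so that $e$ divides $p-1$. We identify $\pi_*A$ with the even part of $\pi_*(A/p)$.

\begin{lemma}\label{lem bracket}
Suppose that there is an $E_2$-map $f\colon X\to\tau_{<j}A$, where $j>2p$ and $\pi_jA\ne0$. Then $f_*(v)=cx^e$, and $[\tau_0,-]$ vanishes on $\pi_*A$.
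\end{lemma}

\begin{proof}
The first assertion is the naturality of $o$. The operator $[\tau_0,-]$ is a derivation of degree $2$. We have $[\tau_0,v]=0$ because $X$ is an $E_\infty$ DGA. Since $2p<j$, it follows that
\[ex^{e-1}[\tau_0,x]=[\tau_0,x^e]=0\]
in $\pi_{2p}A$. The ring $\pi_*A$ is polynomial through degree $j$, and $p\nmid e$. So $[\tau_0,x]=0$.
\end{proof}

\begin{proposition}\label{prop lift}
Let $j>0$. Suppose that $2p+2$ does not divide $j$, or that $\pi_{j+2p-2}A\ne0$. Then every $E_2$-map $X\to\tau_{<j}A$ lifts to $\tau_{\le j}A$.
\end{proposition}

\begin{proof}
We may assume that $\pi_jA\ne0$, so $j$ is even. If $2p+2\nmid j$, the obstruction group vanishes by Lemma \ref{lem ext}(1).

Otherwise $j\ge2p+2$, so $\tau_{\le j+2p-2}A\to\tau_{<j}A$ is a square-zero extension. Let $M$ be its fibre. By Lemma \ref{lem bracket}, $\sigma$ acts on $\pi_*M$ as zero and $v$ acts as $cx^e$. Hence $\rho$ acts as $-\lambda cx^e$. This is injective on $\pi_jM$, because $\pi_{j+2p-2}A\ne0$. By Lemma \ref{lem ext}(2), the map lifts to $\tau_{\le j+2p-2}A$, and in particular to $\tau_{\le j}A$.
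\end{proof}

\section{Classification of $E_k$-structures at height one}\label{sec unique}

\subsection{Centralizers}

Let $\cC_k$ be the $\infty$-category of $E_k$ DGAs. For $B\in\cC_k$, the functor $-\otimes B\colon\cC_k\to(\cC_k)_{B/}$ has a right adjoint. Its value on $f\colon B\to B'$ is the centralizer $\ctr(f)$, whose underlying complex consists of the operadic $B$-module maps $B\to B'$ \cite[5.3.1.15 and 5.3.1.30]{HA}. Evaluation at the unit is an $E_k$-map $\ctr(f)\to B'$. The center $\ctr(B)=\ctr(\mathrm{id}_B)$ is the universal associative algebra in $\cC_k$ acting on $B$. Associative algebras in $\cC_k$ are the same as $E_{k+1}$ DGAs \cite[5.1.2.2]{HA}.

\begin{lemma}\label{lem center}
Let $B$ be an $E_k$ DGA such that $\ctr(B)\to B$ is an equivalence. Then the space of extensions of its $E_k$-structure to an $E_{k+1}$-structure is contractible.
\end{lemma}

\begin{proof}
An extension is an associative algebra $C$ in $\cC_k$ together with an equivalence $C\simeq B$ in $\cC_k$. The unit of $\cC_k$ is initial, so $C$ is the initial left $C$-module in $\cC_k$. An extension is therefore the same as an algebra $C$ acting on $B$ such that the orbit map $C\to C\otimes B\to B$ is an equivalence.

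An action is an algebra map $C\to\ctr(B)$, and its orbit map is the composite with $\ctr(B)\to B$. So the space in question is the space of algebras equipped with an equivalence to $\ctr(B)$, which is contractible.
\end{proof}

\begin{lemma}\label{lem central}
Let $T$ be an $E_\infty$ DGA, and let $f\colon T\to B$ be an $E_2$-map such that $\ctr(f)\to B$ is an equivalence. Then $B$ underlies an $E_2$ $T$-algebra with unit $f$.
\end{lemma}

\begin{proof}
Let $G$ be the forgetful functor from $E_2$ $T$-algebras to $(\cC_2)_{T/}$. It preserves sifted colimits. It also preserves finite coproducts of algebras of the form $C\otimes T$, because $C\mapsto G(C\otimes T)$ is a left adjoint. Every $E_2$ $T$-algebra is a geometric realization of algebras of this form. Hence $G$ preserves all colimits and has a right adjoint $G'$.

Composing adjunctions shows that the $E_2$ DGA underlying $G'(f)$ is $\ctr(f)$, and that the counit $GG'(f)\to B$ is evaluation at the unit. So the counit is an equivalence under $T$.
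\end{proof}

\subsection{Proof of Theorem \ref{thm unique}}

The first statement follows from the second together with Theorem \ref{thm list}. So let $A$ be a DGA of height one with homology $\fp[x]$, and write $o(A)=cx^e$. The space $\cM_2(A)$ is non-empty by Theorem \ref{thm list}. Inverting $x$ and taking connective covers are inverse equivalences between $\cM_k(A)$ and $\cM_k(A[x^{-1}])$, so we may work with the latter.

We first show that $\cM_2(A)$ is connected. Choose any $E_2$-structure on $A$. Starting from $X\to\fp$, Proposition \ref{prop lift} gives compatible maps to all Postnikov sections of $A$. We obtain an $E_2$-map $X\to A$ carrying $v$ to $cx^e$. (For $e=1$ it is already an equivalence.) Localizing gives an $E_2$-map
\[f\colon T=X[v^{-1}]\to A[x^{-1}].\]

By \eqref{eq U}, the element $\varepsilon=\sigma^{p-1}/(\lambda v)$ is an idempotent in the homology of $T\otimes S^1=U[v^{-1}]$. The map $T\otimes S^1\to T$ is the projection onto the factor on which $\varepsilon=0$. By Lemma \ref{lem bracket}, $\sigma$ acts as zero on $\pi_*A[x^{-1}]$, and hence so does $\varepsilon$. Therefore
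\[\ctr(f)=\Hom_{T\otimes S^1}(T,A[x^{-1}])\simeq A[x^{-1}].\]
By Lemma \ref{lem central}, $A[x^{-1}]$ is an $E_2$ $T$-algebra. Its homology $(\pi_*T)[x]/(cx^e-v)$ is étale over $\pi_*T$, since $p\nmid e$.

We now use the étale rigidity theorem of Hesselholt and Pstr\k{a}gowski \cite[4.33]{HP}. For $1\le k\le\infty$, it states that $\pi_*$ is an equivalence from the $E_k$ $T$-algebras with graded commutative homology étale over $\pi_*T$ to the graded étale $\pi_*T$-algebras. So there is an $E_\infty$ $T$-algebra $T'$ with the homology above, and $A[x^{-1}]\simeq T'$ as $E_2$ DGAs. As $T'$ does not depend on the chosen $E_2$-structure, $\cM_2(A)$ is connected.

Next we compute the centers of $T'$. Since $T$ is a factor of $T\otimes S^1$, we have
\[T\otimes S^2=T\otimes_{T\otimes S^1}T\simeq T.\]
By suspension, $T\otimes S^k\simeq T$ for all $k\ge2$. By étaleness, $T'$ is a factor of $T'\otimes_TT'$. In the same way, the tensor $T'\otimes_TS^k$ formed in $E_\infty$ $T$-algebras is therefore $T'$ for all $k\ge1$. For $k\ge2$ we obtain
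\[T'\otimes S^k\simeq(T'\otimes S^k)\otimes_{T\otimes S^k}T\simeq T'\otimes_TS^k\simeq T'.\]
Evaluation at the unit thus identifies the $E_k$-center of $T'$ with $T'$:
\[\Hom_{T'\otimes S^{k-1}}(T',T')\simeq\Hom_{T'}(T'\otimes S^k,T')\simeq T'.\]

Suppose that $\cM_k(A[x^{-1}])$ is connected for some $k\ge2$. Every point of it is then equivalent to $T'$. By Lemma \ref{lem center}, the forgetful map from $\cM_{k+1}(A[x^{-1}])$ has contractible fibres, so it is an equivalence. Induction proves the theorem for finite $k$. Finally, $\cM_\infty(A)=\lim_k\cM_k(A)$, because the $E_\infty$-operad is the colimit of the $E_k$-operads \cite[5.1.1.5]{HA}.\qed

\subsection{Proof of Theorem \ref{thm truncated}}

Put $j=(m-1)(2p-2)$. Then $\tau_{\le j}X$ is an example. Note that $2p+2$ divides $j$ if and only if $p+1$ divides $2(m-1)$.

Suppose that $2p+2\nmid j$, and let $A$ be any example. Proposition \ref{prop lift} applies at every non-trivial stage of the Postnikov tower of $A$. It gives an $E_2$-map $X\to A$ that carries $v$ to a generator. Hence $A\simeq\tau_{\le j}X$.

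Suppose now that $2p+2\mid j$, so that $m\ge3$. Put $B=\tau_{<j}X$. By Lemma \ref{lem ext}(1), there is a non-zero $E_2$-derivation
\[\kappa\colon X\to\fp\oplus\Sigma^{j+1}\fp.\]
We claim that it extends to $B$. Attach an $E_2$-cell of dimension $j+1$ to $X$ along $v^{m-1}$, and call the result $X'$. The first relative homology group $\pi_{j+1}(X',X)$ is generated over $\fp$ by this cell, so it maps isomorphically to $\pi_jX$. Hence $\pi_jX'=\pi_{j+1}X'=0$, and $B$ is obtained from $X'$ by attaching cells of dimension at least $j+3$. Only a cell of dimension $j+2$ could obstruct the extension of $\kappa$, so there is an extension $\bar\kappa$ to $B$.

Let $\varphi$ be the $E_2$ $k$-invariant of $\tau_{\le j}X\to B$. For $s\in\fp$, let $A_s$ be the extension of $B$ with $k$-invariant $\bar\kappa+s\varphi$. The element $v^{m-1}$ in degree $j$ of an extension depends linearly on the $k$-invariant, and it is non-zero for $\varphi$. So we can choose $s$ with $\pi_*A_s\cong\fp[v]/(v^m)$. The $2p-2$ Postnikov section of $A_s$ is that of $X$, so $A_s$ is an example.

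The canonical map $X\to B=\tau_{<j}A_s$ does not lift to $A_s$, since the $k$-invariant pulls back to $\kappa\ne0$. On the other hand, every $E_2$-map $X\to\tau_{<j}X$ lifts to $\tau_{\le j}X$, by Proposition \ref{prop lift} with $A=X$. Hence $A_s$ is not equivalent to $\tau_{\le j}X$ as an $E_2$ DGA.\qed

\section{Exotic structures at height two}\label{sec exotic}

Let $p$ be odd. Take $h=2$ and $n=c=1$ in Construction \ref{cons tate}, so that $g=py+y^{p^2}$ is multiplication by $p$ in the formal group. We twist the tensor product of $H$-modules by means of the following pairing.

\begin{lemma}\label{lem pairing}
There is a bimultiplicative map $b\colon K\times K\to\mu_p$ over $\Z_p$ such that $b(y,y)\ne1$ for every non-zero $y\in K(\overline{\Q}_p)$.
\end{lemma}

\begin{proof}
The group $V=K(\overline{\Q}_p)$ is a line over $\F_{p^2}$, on which scalars act through multiplication by their Teichmüller lifts. Similarly, $\mu_p(\overline{\Q}_p)$ is identified with the $\fp$-line of roots of $pz+z^p$. The map $y\mapsto y^{p+1}$ sends the first set to the second and is Galois equivariant. After choosing bases it is the norm $\F_{p^2}\to\fp$, which is an anisotropic quadratic form.

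Since $p$ is odd, this form equals $b(y,y)$ for a unique symmetric bilinear form $b$, and $b$ is Galois equivariant. So $b$ is a homomorphism from the generic fibre of $K$ to that of $K^\vee$. For odd $p$, passage to the generic fibre is fully faithful on finite flat commutative group schemes of $p$-power order over $\Z_p$ \cite[3.3.6]{Ray}. Hence $b$ extends over $\Z_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm exotic}]
We define two new structures on the category of $H$-modules, keeping the tensor product functor fixed. The first is the braiding obtained by composing the usual symmetry with $b\in(H\otimes_{\Z_p}H)^\times$.

For the second, let $\iota\in H^1(BK,K)$ be the tautological class in flat cohomology. Let $\beta$ be the connecting map of the extension $K\to\ker(g\circ g)\to K$. We obtain a class
\[b(\iota\cup\beta\iota)\in H^3(BK,\mathbb G_m).\]
The sheaf $\mathbb G_m$ has no higher cohomology on finite $\Z_p$-algebras, since these are products of henselian local rings with finite residue fields. So the class is represented by a normalized cocycle $K^3\to\mathbb G_m$. Using this cocycle as associator gives a monoidal structure.

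Let $R$ be the ring of integers of a finite extension of $\Q_p$, and put $H_R=H\otimes_{\Z_p}R$. Let $\cS_R$ be the bounded derived $\infty$-category of finitely generated $H_R$-modules, modulo the perfect complexes. The perfect complexes form a two-sided tensor ideal, so both structures pass to $\cS_R$. They make the endomorphisms of the unit an $E_3$ DGA and an $E_2$ DGA, respectively.

For $R=\Z_p$, let $A$ denote either of these algebras. Its underlying DGA does not depend on the tensor structure. It is the Tate cohomology $C^*(\Gamma,\Z_p)[u^{-1}]$ \cite{Bu}, whose connective cover is $X(2,2,1)$. For general $R$ the endomorphism algebra is $A\otimes R$, and $\pi_0(A\otimes R)=R/p$.

Choose $R=\cO$ large enough to contain all roots of $g\circ g$. Let $y_0\in K(\cO)$ be non-zero, and put $\zeta=b(y_0,y_0)$. This is a primitive $p$-th root of unity. Since $\zeta-1$ has valuation $1/(p-1)<1$, the image of $\zeta$ in $(\cO/p)^\times$ has order $p$.

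Let $L$ be the invertible $H_\cO$-module $\cO$ on which $y$ acts as $y_0$. We claim that $L$ lies in the thick subcategory of $\cS_\cO$ generated by the unit. Indeed $p=0$ in $\cS_\cO$, so $L$ is a retract of $L/p$. The module $L/p$ is a finite extension of copies of the residue field of the local ring $H_\cO$. That residue field is the cone of a uniformizer acting on the unit, which proves the claim. This thick subcategory, with its tensor structure, is the category of perfect $A\otimes\cO$-modules \cite[7.1.2.6]{HA}.

In the braided case, the self-braiding of $L$ is $\zeta$, and $\zeta^2\ne1$ in $\cO/p$. So the braiding of perfect $A\otimes\cO$-modules is not symmetric. Hence the $E_3$-structure of $A$ does not extend to an $E_4$-structure.

In the monoidal case, the powers of $L$ give a homomorphism from $\Z/p$ to the Picard group. The associator pulls back to a class in $H^3(\Z/p,(\cO/p)^\times)$. The point $y_0$ is $p$ times an $\cO$-point of $\ker(g\circ g)$, so $\beta$ restricts to the usual Bockstein of $\Z/p$. Our class is therefore the image of the generator $\iota\cup\beta\iota$ of $H^3(\Z/p,\Z/p)$ under $1\mapsto\zeta$. It is non-zero, because $H^3(\Z/p,N)$ is naturally the $p$-torsion subgroup of $N$ for trivial coefficients $N$. In a braided category, the associator pulls back to zero on every cyclic group of odd order \cite[\S3]{JS}. Hence the $E_2$-structure of $A$ does not extend to an $E_3$-structure.

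The same conclusions hold for $\tau_{\ge0}A$, since $A$ is a localization of it.
\end{proof}

\section{A Hochschild homology calculation}\label{sec hh}

It remains to establish \eqref{eq U}. Recall that $X=\tau_{\ge0}\Z_p^{t\Sigma_p}$ and $U=X\otimes S^1$.

\begin{lemma}\label{lem hh}
The image of $[S^1]\otimes\tau_0$ in $\pi_2(U/p)$ lifts to a unique class $\sigma\in\pi_2U$. This class maps to zero in $\pi_*X$, and
\[\pi_*U=\fp[v,\sigma]/(\sigma^p-\lambda v\sigma)\qquad\text{for some }\lambda\in\fp^\times.\]
\end{lemma}

\begin{proof}
The homology of $U/v=U\otimes_X\fp$ is $\HH_*^\Z(X,\fp)$. By \cite[1.9]{B}, it is $\fp$ in degrees $0,2,\dots,2p-2$ and zero otherwise. By \eqref{eq bimodule}, the ring map to the divided power algebra $\HH_*^\Z(\fp,\fp)$ is an isomorphism through degree $2p-2$. So $\pi_*(U/v)$ is a polynomial algebra on a class of degree $2$, truncated at the $p$-th power.

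Since $U$ is connective, the long exact sequence for multiplication by $v$ shows that $\pi_*U$ is even and free over $\fp[v]$. In particular $\pi_2U=\pi_2(U/p)$, which defines $\sigma$. The class $\sigma$ lies in the kernel $J$ of $\pi_*U\to\pi_*X$, because this map collapses the circle.

We claim that $\sigma$ is not nilpotent. A generator of $\pi_1BC_p$ and the multiplication of $BC_p$ give a map $S^1\times BC_p\to BC_p$. Take cochains and invert the periodicity class $u\in H^2(C_p,\Z_p)$. This gives an $E_\infty$-map $T_1\to T_1^{S^1}$, where $T_1=\Z_p^{tC_p}$. Its adjoint and the restriction map $X\to T_1$ give an $E_\infty$-map
\[U\to T_1\otimes S^1\to T_1.\]
Modulo $p$, this carries $\sigma$ to $\Delta(\tau_0)$, where $\Delta$ is the derivation of degree one of $\pi_*(T_1/p)$ given by slant product with $[S^1]$.

For a generator $a\in H^1(C_p,\fp)$, the element $\Delta(a)$ is a non-zero scalar. We have $\Delta(u)=0$, since $u$ is integral and $\pi_*T_1$ is even. The class $\tau_0$ has non-zero Bockstein, so it is a non-zero multiple of $au^{-1}$. Thus $\Delta(\tau_0)$ is a non-zero multiple of $u^{-1}$, and the claim follows.

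In particular $\sigma\ne0$, so it spans $J$ in degree $2$ and maps to a generator of $\pi_2(U/v)$. Hence $1,\sigma,\dots,\sigma^{p-1}$ is a basis of $\pi_*U$ over $\fp[v]$, and $\sigma,\dots,\sigma^{p-1}$ is a basis of $J$. In degree $2p$, the ideal $J$ is spanned by $v\sigma$. So $\sigma^p=\lambda v\sigma$ for some $\lambda\in\fp$, and $\lambda\ne0$ because $\sigma$ is not nilpotent.
\end{proof}

\end{document}
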